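\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assume}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mb}{\mathbf}
\allowdisplaybreaks

\begin{document}
\title{Soliton resolution for the Ablowitz--Ladik equation:\\ uniformity in the pole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the focusing Ablowitz--Ladik equation with radiation and finitely many multiple poles of distinct velocities. We prove a soliton resolution theorem whose constants do not depend on the orders of the poles. Let $\cN$ be the total order plus the logarithmic size of the norming data. For $t\geqslant C\cN$ the solution is a sum of simple solitons with explicit logarithmic gaps, up to an error $O(\cN/t+t^{-1/3})$ on the whole lattice. In the reflectionless case we identify two sharp time scales. A pole of order $m$ breaks into $m$ separated solitons if and only if $t/m\to\infty$. The logarithmic law for their positions and phases becomes accurate only at the later time $t\gg m^2\log m$.
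\end{abstract}

\textbf{Keywords:} Ablowitz--Ladik equation; Riemann--Hilbert problem; higher-order soliton; soliton resolution; orthogonal polynomials

\section{Introduction}

The focusing Ablowitz--Ladik equation \cite{AL,APT}
\begin{equation}\label{AL}
\ii\frac{\dd q_n}{\dd t}=q_{n+1}-2q_n+q_{n-1}+|q_n|^2(q_{n+1}+q_{n-1})
\end{equation}
is the standard integrable discretization of the nonlinear Schr\"odinger (NLS) equation. Liu, Shen and Geng \cite{LSG} formulated its inverse scattering transform for poles of arbitrary orders as a Riemann--Hilbert (RH) problem. They expressed the reflectionless solutions through a linear system whose size grows with the orders. Chen, Fan and Wang \cite{CFW} obtained the long-time asymptotics for fixed data with multiple poles and radiation. Along the ray of a pole, their leading term is again the solution of a multiple-pole problem. Limits with many simple poles were studied in \cite{gas,AK}.

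More is known about multiple poles for the NLS equation. A pole of fixed order $m$ splits, as $t\to\infty$, into $m$ equal solitons on logarithmic curves. This was found for small $m$ by Zakharov and Shabat \cite{ZS} and Olmedilla \cite{Ol}, and proved for every fixed $m$ by Schiebold \cite{Sch}. In a different limit, $m\to\infty$ with $t/m$ fixed, Bilman, Buckingham and Wang \cite{BB,BBW} found modulated plane waves and elliptic waves.

However, these two limits do not overlap. We know of no result, for either equation, that says how long a pole of order $m$ takes to break up, or when the logarithmic law starts to hold. On the lattice, such a solution may start with an amplitude exponentially large in $m$. This paper answers both questions for Eq.\,\eqref{AL}. For a single pole of order $m$, with norming data of size $\e^{O(m)}$, the results read as follows.
\begin{itemize}
\item For $t\geqslant C_0m$ the solution is within $C(m/t+t^{-1/3})$ of a sum of $m$ simple solitons, with $C_0$ and $C$ independent of $m$ (Theorem \ref{main}). The term $t^{-1/3}$ is absent if there is no radiation.
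\item The positions and phases obey an explicit logarithmic law, with an explicit first correction (Theorem \ref{loglaw}).
\item Without radiation, break-up occurs if and only if $t/m\to\infty$. The error of the logarithmic law, once small, has exact order $m^2t^{-1}\log(t/m)$ (Theorem \ref{sharp}).
\end{itemize}
The first two results hold for any finite number of poles with distinct velocities. Equal velocities are not treated. The radiation is only bounded here, and \cite{CFW} gives its finer expansion for fixed data.

We use a parametrix built from orthogonal polynomials as in \cite{FIK}. Parametrices of this kind describe the solitons emitted by a step \cite{BM,KM}, and the three-term recurrence behind them is that of the complex Toda chain, a known model of soliton trains \cite{DMR}. Two steps give the uniformity in $m$. First, a continuity argument for Freud's equations \cite{Fr} controls the polynomials of all degrees at once. Second, their weight is chosen as a fixed point, which absorbs the interaction of a pole with its mirror image in the unit circle. For the radiation we use the scalar conjugation of \cite{DZ} and a $\bar\partial$ extension as in \cite{MM}.

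Section \ref{sec:dir} recalls the direct problem and fixes the class of data. Section \ref{sec:op} studies the orthogonal polynomials. Section \ref{sec:inv} solves the inverse problem asymptotically, and Section \ref{sec:ref} proves sharpness in the reflectionless case.

\section{Direct scattering problem}\label{sec:dir}

We write $\mathbb D$ for the unit disk, $\mathbb T=\{\e^{\ii\theta}\}$ for its boundary, $\dag$ for the conjugate transpose, and
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mb L(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
\Theta(z)=z^n\e^{\ii t(z+z^{-1}-2)}.
\]
Since $q_n(t)\mapsto\bar q_n(-t)$ is a symmetry of Eq.\,\eqref{AL}, we take $t\geqslant0$.

\subsection{Jost solutions and the problem in the disk}

Let $q(0)\in\ell^1$. The spectral problem is
$\phi_{n+1}=\left(\begin{smallmatrix}\lambda&q_n\\-\bar q_n&\lambda^{-1}\end{smallmatrix}\right)\phi_n$.
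Let $\Phi_n\lambda^{n\sigma_3}$ and $\Psi_n\lambda^{n\sigma_3}$ be its Jost solutions, with $\Phi_n\to\mb I$ as $n\to-\infty$ and $\Psi_n\to\mb I$ as $n\to+\infty$. Put $d_n=\prod_{k\geqslant n}(1+|q_k|^2)$. We use the following facts from \cite[Sects.\,2 and 3]{LSG}.

The columns $\Phi_{n,1}$, $\Psi_{n,2}$ and the even function $a=d_n\det(\Phi_{n,1},\Psi_{n,2})$ are analytic in $|\lambda|>1$ and continuous up to $|\lambda|=1$. On $|\lambda|=1$,
\[
\Phi_{n,1}=a\Psi_{n,1}+\lambda^{-2n}b\,\Psi_{n,2},\qquad \Psi_n^\dag\Psi_n=d_n^{-1}\mb I ,
\]
where $b$ is odd. The diagonal entries of $(\Phi_{n,1},\Psi_{n,2})$ are even in $\lambda$ and tend to $1$ and $d_n^{-1}$ at infinity. The off-diagonal entries are odd, and $\lambda\Phi_{n,21}\to-\bar q_{n-1}$.

Suppose that $a$ has no zero on the circle, and has zeros $\pm\lambda_j$ of multiplicity $m_j\geqslant1$, $j=1,\dots,N$. (The multiplicity is called $m_j+1$ in \cite{LSG}.) There is a polynomial $f$ with $f(\lambda_j)\ne0$ such that
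\[
\frac{\Phi_{n,1}}{a}-\frac{f(\lambda)\lambda^{-2n}}{(\lambda-\lambda_j)^{m_j}}\Psi_{n,2}
\]
is analytic at $\lambda_j$. Under the flow, $b/a$ and $f$ are multiplied by $\e^{\ii t(\lambda-\lambda^{-1})^2}$.

We pass to $z=\lambda^{-2}$ and set
\[
w_j=\lambda_j^{-2}=\e^{-\kappa_j+\ii\psi_j},\qquad
B_j(z)=\e^{-\ii\psi_j}\frac{w_j-z}{1-\bar w_jz},\qquad r=-\frac{b}{\lambda a}\Big|_{t=0}.
\]
Thus $B_j(0)=\e^{-\kappa_j}$. Choose $p_j$, analytic near $w_j$, so that $\e^{p_j}B_j^{-m_j}$ has the same principal part at $w_j$ as $-\lambda^{-1}f(\lambda)(\lambda-\lambda_j)^{-m_j}$ at $t=0$. Put $G_j=\e^{p_j}B_j^{-m_j}\Theta$.

\begin{prop}\label{rhp}
For each $(n,t)$ there is a matrix $\mb M(z)$ with the following properties.
\begin{enumerate}
\item $\mb M$ is analytic in $\mathbb D\setminus\{w_j\}$ and continuous up to $\mathbb T$, and $\det\mb M=1$.
\item $\mb M\mb L(G_j)^{-1}$ is analytic at $w_j$.
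\item $\mb M^\dag\mb M=\mb L(r\Theta)^\dag\mb L(r\Theta)$ on $\mathbb T$.
\item $\bar q_n(t)=\big(\mb M(0)^\dag\mb M(0)\big)_{21}$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\mb M=d_{n+1}^{1/2}\operatorname{diag}(1,-\lambda)\,(\Phi_{n+1,1}/a,\Psi_{n+1,2})\operatorname{diag}(1,-\lambda^{-1})$. By parity it is a function of $z$. Properties 1--3 restate the facts above. Property 4 follows from $\mb M_{12}(0)=0$, $\mb M_{21}(0)=d_{n+1}^{1/2}\bar q_n$ and $\mb M_{22}(0)=d_{n+1}^{-1/2}$.
\end{proof}

Only these four properties are used below. Hence the results also apply to the solutions constructed from prescribed data in \cite{LSG}.

\subsection{Discrete spectrum}

For $h\in\mathbb C$ let
\begin{equation}\label{S}
s(h)=\frac{2h}{1+|h|^2},\qquad
\mb S_h(\xi)=\frac1{\sqrt{1+|h|^2}}\begin{pmatrix}1&\bar h\xi\\-h/\xi&1\end{pmatrix}.
\end{equation}
The matrix $\mb S_h$ has determinant one and is unitary on $|\xi|=1$. At $\xi=\e^{-\kappa}$,
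\begin{equation}\label{S21}
\big((\mb S_h^{-1})^\dag\mb S_h^{-1}\big)_{21}=\sinh\kappa\; s(h).
\end{equation}
For one simple pole $w$ and $r=0$, properties 1--3 hold with $\mb M=\mb S_h(B(z))^{-1}$ and $h=\e^{p(w)}\Theta(w)$. So a \emph{simple soliton} is $\bar q_n=\sinh\kappa\;s(cw^n)$. Its modulus is $\sinh\kappa\operatorname{sech}\kappa(n-x)$, with \emph{center} $x=\kappa^{-1}\log|c|$. We will use the elementary bounds
\begin{equation}\label{lip}
|s(h)|\leqslant2\min(|h|,|h|^{-1}),\qquad |s(h\e^y)-s(h)|\leqslant C|y|\e^{|y|}\min(|h|,|h|^{-1}).
\end{equation}

To each pole we attach
\begin{equation}\label{vomega}
v_j=\frac{2\sinh\kappa_j\sin\psi_j}{\kappa_j},\qquad
\omega_j=4\sinh\kappa_j\Big[\Big(\cosh\kappa_j-\frac{\sinh\kappa_j}{\kappa_j}\Big)\sin\psi_j+\ii\sinh\kappa_j\cos\psi_j\Big].
\end{equation}
Since $\tanh\kappa<\kappa$, we have $\omega_j\ne0$. In the coordinate $\xi=B_j(z)$, we have $\dd\log z/\dd\xi=-2\sinh\kappa_j$ at $w_j$. Hence
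\begin{equation}\label{tau}
\log|\Theta(w_j)|=-\kappa_j(n-v_jt),\qquad
\tau_n:=\frac{\dd\log\Theta}{\dd\xi}\Big|_{\xi=0}=\omega_jt-2\sinh\kappa_j\,(n-v_jt).
\end{equation}

Let $\Omega_j(\rho)=\{|B_j|<\rho\}$. Fix $\rho_0$ so that the closures of the disks $\Omega_j(\rho_0)$ are disjoint and omit $0$. We write $\|\cdot\|$ for the supremum norm on the disk $\Omega_j(\rho_0)$ under discussion.

\begin{assume}\label{ass}
We have $N\geqslant1$, and the velocities $v_1,\dots,v_N$ are distinct. Each $p_j$ is bounded and analytic in $\Omega_j(\rho_0)$. Moreover $r=r_0\prod_jB_j^{\nu_j}$, with integers $|\nu_j|\leqslant m_j$ and $\|r_0\|_{H^1(\mathbb T)}\leqslant r_*$.
\end{assume}

The condition on $p_j$ is no restriction, since $p_j$ may be replaced by a Taylor polynomial. The reflection coefficient lies in the Sobolev space $H^1$ whenever $\sum(1+n^2)|q_n(0)|^2<\infty$ \cite[Theorem 1.1]{CFW}. The factors $B_j^{\nu_j}$ are allowed because inserting a zero into $a$ changes $r$ by a Blaschke factor. Define
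\begin{equation}\label{size}
\cN=\sum_jm_j+\max_j\|p_j\|,\qquad \ep=\frac{\cN}{t},\qquad
\cE=\begin{cases}\ep,&r=0,\\ \ep+t^{-1/3},&r\ne0.\end{cases}
\end{equation}
For example, if $f$ is held fixed and $\rho_0$ is small, then $\cN$ is comparable to $\sum m_j$.

\emph{All constants below, including those in $O$, $\lesssim$ and $\asymp$, depend only on $w_1,\dots,w_N$, $\rho_0$ and $r_*$, unless stated otherwise. They never depend on $m_j$, $p_j$, $n$ or $t$.}

\section{Orthogonal polynomials at a multiple pole}\label{sec:op}

Fix $0<\rho<\rho_0$ and $K\geqslant1$. In this section constants depend on $\rho$, $\rho_0$ and $K$. Let $W$ be bounded and analytic in $|\xi|<\rho_0$, and put $\tau=W'(0)$ and $\mu=m/|\tau|$. We call $W$ \emph{admissible} if $\|W-W(0)\|\leqslant K|\tau|$ and $\mu\leqslant\mu_0$, where $\mu_0$ is a sufficiently small constant. Define
\[
\langle F\rangle=\operatorname*{Res}_{\xi=0}F(\xi)\e^{W(\xi)}\xi^{-m}.
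\]
Let $\pi_k$ be the monic polynomial of degree $k$ with $\langle\pi_k\xi^i\rangle=0$ for $i<k$, and let $h_k=\langle\pi_k^2\rangle$. This bilinear form is not positive, so existence has to be proved.

\begin{lemma}\label{op}
If $W$ is admissible, then $\pi_0,\dots,\pi_m$ exist and $h_0,\dots,h_{m-1}\neq0$. For $0\leqslant k\leqslant m-1$,
\begin{align}
&h_k/h_{k-1}=-k(m-k)\tau^{-2}(1+O(\mu))\qquad(k\geqslant1),\label{R}\\
&h_k=\frac{(-1)^kk!}{(m-1-k)!}\tau^{m-1-2k}\e^{W(0)+O(m\mu)},\label{h}\\
&\pi_{k+1}/\pi_k=\xi+O(\mu)\qquad(|\xi|\geqslant\rho).\label{ratio}
\end{align}
Along a smooth path of admissible functions, with a dot denoting the derivative,
\begin{equation}\label{var}
\dot h_k/h_k=\dot W(0)+O(\mu\|\dot W\|),\qquad
\dot\pi_k/\pi_k=O(\mu^2\|\dot W\|)\quad(|\xi|\geqslant\rho).
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that the polynomials exist and that $h_0,\dots,h_{m-1}\ne0$. Then $\pi_m=\xi^m$ and
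\[
\xi\pi_k=\pi_{k+1}+\alpha_k\pi_k+R_k\pi_{k-1},\qquad R_k=h_k/h_{k-1},\quad R_0=0 .
\]
The coefficient of $\xi^{k-1}$ in $\pi_k$ is $-\sum_{i<k}\alpha_i$. Let $[F]_{ik}=\langle F\pi_i\pi_k\rangle/h_i$, which is the coefficient of $\pi_i$ in $F\pi_k$ modulo $\xi^m$. A derivative has no residue, so
\[
\langle\xi F'\rangle+\langle(\xi W'+1-m)F\rangle=0 .
\]
Taking $F=\pi_k^2$ and $F=\pi_k\pi_{k-1}$, and using $\pi_m=\xi^m$, we obtain
\begin{equation}\label{freud}
[\xi W']_{kk}=m-1-2k,\qquad R_k[\xi W']_{k,k-1}=-\sum_{i<k}\alpha_i,\qquad \sum_{i<m}\alpha_i=0 .
\end{equation}

Assume in addition that
\begin{equation}\label{boot}
|\alpha_k|\leqslant2\mu,\qquad|R_k|\leqslant\mu^2\qquad(0\leqslant k\leqslant m-1).
\end{equation}
In the basis $\mu^{-k}\pi_k$, multiplication by $\xi$ modulo $\xi^m$ is a tridiagonal matrix of norm at most $4\mu$. Hence
\begin{equation}\label{band}
[\xi^l]_{ik}=0\quad(l<|i-k|),\qquad |[\xi^l]_{ik}|\leqslant\mu^{k-i}(4\mu)^l .
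\end{equation}
By Cauchy's estimates, $[\xi W']_{kk}=\tau(\alpha_k+O(\mu^2))$ and $[\xi W']_{k,k-1}=\tau(1+O(\mu))$. The first equation in \eqref{freud} now gives $\alpha_k=(m-1-2k)/\tau+O(\mu^2)$. By the third equation we may sum from either end, so
\[
\sum_{i<k}\alpha_i=\frac{k(m-k)}\tau+O\big(\mu^2\min(k,m-k)\big)=\frac{k(m-k)}{\tau}(1+O(\mu)).
\]
The second equation then gives \eqref{R}. For small $\mu_0$ we conclude that $|\alpha_k|\leqslant3\mu/2$ and $|R_k|\leqslant\mu^2/2$, which improves \eqref{boot}.

Next consider the admissible path $W_u=W(0)+\tau\xi+u(W-W(0)-\tau\xi)$, $0\leqslant u\leqslant1$. At $u=0$, integration by parts shows that the polynomials are the Laguerre polynomials
\[
\pi_k=\tau^{-k}\xi^m\e^{-\tau\xi}\partial_\xi^k(\xi^{k-m}\e^{\tau\xi}),
\]
and that \eqref{h} holds without error. By \eqref{freud}, the bounds \eqref{boot} hold strictly at $u=0$.

Differentiating $h_k=\langle\pi_k^2\rangle$ gives $\dot h_k/h_k=[\dot W]_{kk}$. Along our path $\dot W$ vanishes to second order at $0$. So this quantity is $O(|\tau|\mu^2)=O(m\mu)$ as long as \eqref{boot} holds. The Hankel determinants $h_0\cdots h_{k-1}$ therefore stay away from zero. Thus the largest interval starting at $0$ on which the polynomials exist and \eqref{boot} holds is closed. It is also open in $[0,1]$, by the improved bounds, so it equals $[0,1]$. Integrating $\dot h_k/h_k$ proves \eqref{h}.

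Equation \eqref{ratio} follows from the recurrence and \eqref{boot} by induction on $k$. In particular $|\pi_i/\pi_k|\leqslant(2/\rho)^{k-i}$ for $i<k$ and $|\xi|\geqslant\rho$. Finally, along any admissible path, the orthogonality relations give $\dot\pi_k=-\sum_{i<k}[\dot W]_{ik}\pi_i$. By \eqref{band},
\[
[\dot W]_{kk}=\dot W(0)+O(\mu\|\dot W\|),\qquad |[\dot W]_{ik}|\lesssim\|\dot W\|(4\mu^2/\rho_0)^{k-i}\quad(i<k).
\]
These bounds imply \eqref{var}.
\end{proof}

We use the conventions $h_m=0$ and $1/h_{-1}=0$.

\begin{lemma}\label{param}
Let $W$ be admissible and $0\leqslant k\leqslant m-1$. There is a matrix $\mb P$ of Laurent polynomials such that $\mb L(\e^W\xi^{-m})\mb P$ is analytic at $0$ and
\[
\pi_k^{-\sigma_3}\mb P=\mb S_{h_k}+O\big(\mu+|h_{k+1}|+|h_{k-1}|^{-1}\big),\qquad|\xi|=\rho .
\]
\end{lemma}
\begin{proof}
Let $h_iC_i$ be the principal part of $\pi_i\e^W\xi^{-m}$ at $0$. Put $C_{-1}=1$ and $C_m=R_m=0$. Taking principal parts in the recurrence gives
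\[
C_{i-1}=(\xi-\alpha_i)C_i-R_{i+1}C_{i+1},\qquad 0\leqslant i\leqslant m-1 .
\]
Since $C_{m-1}=\xi^{-m}$, downward induction gives $C_{i-1}/C_i=\xi+O(\mu)$ on $|\xi|=\rho$. The two recurrences show that $\pi_iC_{i-1}-R_i\pi_{i-1}C_i$ is independent of $i$, so it equals $1$. Hence on $|\xi|=\rho$,
\[
\pi_kC_{k-1}=1+O(\mu^2),\qquad\pi_kC_k=\xi^{-1}+O(\mu),\qquad\pi_kC_{k+1}=O(1).
\]
Define
\[
\mb P=\frac1{\sqrt{1+|h_k|^2}}\begin{pmatrix}\pi_k&\bar h_k\pi_{k+1}-\pi_{k-1}/h_{k-1}\\-h_kC_k&-\bar h_kh_{k+1}C_{k+1}+C_{k-1}\end{pmatrix}.
\]
Its columns are combinations of the vectors $(\pi_i,-h_iC_i)^T$ and, if $k=0$, of $(0,1)^T$. Each of these becomes analytic after multiplication by $\mb L(\e^W\xi^{-m})$. The estimate follows entry by entry from the last two displays and \eqref{ratio}.
\end{proof}

\section{Inverse scattering problem}\label{sec:inv}

Choose $\eta>0$ so that the intervals $[v_j-\eta,v_j+\eta]$ are disjoint and $4\eta\sinh\kappa_j\leqslant|\omega_j|$. Let $I_j=\{n\in\mathbb Z:|n-v_jt|\leqslant\eta t\}$. If $|n-v_jt|\geqslant\eta t$, then $|n|+t\lesssim|n-v_jt|$. So we can fix $\rho<\rho_0$ such that, for these $n$,
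\begin{equation}\label{away}
\big|\log|\Theta(z)|+\kappa_j(n-v_jt)\big|\leqslant\tfrac12\kappa_j|n-v_jt|\qquad(|B_j(z)|\leqslant\rho).
\end{equation}
Throughout this section $t\geqslant C_0\cN$, where the large constant $C_0$ is chosen last.

If $n\in I_j$, we call $w_j$ \emph{active}, drop the index $j$, write $\xi=B_j(z)$, and choose an integer $0\leqslant k\leqslant m-1$. If $n$ lies in no $I_j$, no pole is active and $k=0$. In both cases, let $\cB$ be the product of $B_i^{m_i}$ over the inactive poles with $v_it>n$. For $n\in I_j$ this is $\prod_{v_i>v_j}B_i^{m_i}$.

\subsection{Scalar conjugation}

If $r=0$, put $\delta=1$. Otherwise define a real phase on $\mathbb T$ by $\e^{\ii\varphi_0}=\Theta\cB^2\xi^{2k}\prod_iB_i^{\nu_i}$. Then
\[
\varphi_0'(\theta)=n-2t\sin\theta+O(\cN),
\]
and this relation may be differentiated twice. So $\varphi_0''$ has exactly two zeros, and $|\varphi_0''|$ is at least a constant times $t$ times the distance to them. It follows that $\{|\varphi_0'|\leqslant y\}$ consists of at most two arcs, of total length $O(\sqrt{y/t})$. Summing over dyadic $y$ gives
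\begin{equation}\label{sub}
\int_{|\varphi_0'|>t^{1/3}}|\varphi_0'|^{-\gamma}\dd\theta\lesssim t^{-(1+\gamma)/3},\qquad\gamma=1,\tfrac32 .
\end{equation}

Let $Z_0=\{|\varphi_0'|\leqslant C_1t\cE^2\}$, with a constant $C_1\geqslant1$ to be fixed in Lemma \ref{rad}. Note that $t\cE^2\geqslant t^{1/3}$. Define
\begin{align}
&\chi_\pm=\mathbf 1_{\{\pm\varphi_0'>0\}}\min\{1,t^{1/3}\operatorname{dist}(\theta,Z_0)\},\qquad Z=\{\chi_++\chi_-<1\},\nonumber\\
&\delta(z)=\exp\Big(-\frac1{4\pi}\int_0^{2\pi}\frac{\e^{\ii\theta}+z}{\e^{\ii\theta}-z}\,\chi_-\log(1+|r|^2)\,\dd\theta\Big).\label{delta}
\end{align}
Then $|Z|\lesssim\cE$ and $\|\chi_\pm'\|_{L^2}\lesssim t^{1/6}$. We have $\delta(0)>0$ and $|\delta|^2=(1+|r|^2)^{-\chi_-}$ on $\mathbb T$. The conjugation operator is bounded on $L^2$, so $\|(\delta/\bar\delta)'\|_{L^2}\lesssim t^{1/6}$.

Changing $n$ within $I_j$, or $k$, by one changes $\varphi_0'$ by $O(1)$. This changes $\chi_-$ only on the union of the two sets $Z$. Therefore
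\begin{equation}\label{dchange}
\log\delta\ \text{changes by }O(\cE)\text{ on }\Omega_j(\rho_0).
\end{equation}

\subsection{Self-consistent weight}

Let $n\in I_j$. By \eqref{tau} and the choice of $\eta$, $|\tau_n-\omega t|\leqslant|\omega|t/2$. Also $\|\log\Theta-\log\Theta(w)\|\lesssim t$. Hence, for a fixed $K$ and large $C_0$, every $W$ with $\|W-\log\Theta\|=O(\cN)$ is admissible, and it satisfies $W'(0)=\tau_n(1+O(\ep))$ and $\mu\lesssim\ep$. For such $W$ set
\[
\pi_k^\#(\xi)=\xi^k\,\overline{\pi_k(1/\bar\xi)},\qquad T_k(W)=-2\log\pi_k^\#,
\]
with the branch that vanishes at $\xi=0$. Equations \eqref{ratio} and \eqref{var} give
\begin{equation}\label{T}
\|T_k(W)\|\lesssim m\ep,\quad\|T_k(W)-T_{k-1}(W)\|\lesssim\ep,\quad\|T_k(W)-T_k(\tilde W)\|\lesssim\ep^2\|W-\tilde W\|.
\end{equation}
Since $\|p+2\log(\delta\cB)\|\lesssim\cN$, the contraction principle yields a unique solution $W=W_{n,k}$ of
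\begin{equation}\label{fix}
W=p+\log\Theta+2\log(\delta\cB)+T_k(W)
\end{equation}
in a ball of radius $O(\cN)$ about $\log\Theta$. With the polynomials of this weight, define
\[
\beta=\pi_k/\pi_k^\#,\qquad\Delta=\delta\cB\beta,\qquad g_k(n)=h_k\,\big(\bar\beta/\beta\big)\big|_{z=0}.
\]
If no pole is active, put $\beta=1$ and $\Delta=\delta\cB$.

The function $\beta$ is a Blaschke product with all its zeros in $\Omega_j(\rho)$. By \eqref{ratio}, $\log(\beta/\xi^k)=O(m\ep)$ for $\rho\leqslant|\xi|\leqslant1/\rho$. The purpose of \eqref{fix} is the exact identity
\begin{equation}\label{exact}
G_j\,(\Delta/\pi_k)^2=\e^W\xi^{-m}.
\end{equation}

\begin{lemma}\label{g}
Whenever the indices are in range,
\begin{align}
&g_k(n+1)=w\,g_k(n)\,\e^{O(\cE)},\label{gn}\\
&g_k(n)=-k(m-k)\tau_n^{-2}\,g_{k-1}(n)\,\e^{O(\cE)},\label{gk}\\
&g_k(n)=\frac{(-1)^kk!}{(m-1-k)!}\tau_n^{m-1-2k}\,\big(\e^p\Theta\delta^2\cB^2\big)(w)\,\e^{O(m\ep)}.\label{gabs}
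\end{align}
\end{lemma}
\begin{proof}
Subtracting two copies of \eqref{fix}, and using \eqref{dchange} and \eqref{T}, we get
\[
W_{n+1,k}-W_{n,k}=\log z+O(\cE),\qquad W_{n,k}-W_{n,k-1}=O(\cE).
\]
Integrate \eqref{var} along the corresponding segments. The first change of weight multiplies $h_k$ by $w\e^{O(\cE)}$, and the second by $\e^{O(\cE)}$. Each multiplies $\beta|_{z=0}$ by $\e^{O(\ep^2)}$. For a fixed weight, the passage from $k-1$ to $k$ is given by \eqref{R}. By \eqref{ratio}, it multiplies $\beta|_{z=0}$ by $\e^{-\kappa+O(\ep)}$, whose argument is $O(\ep)$. This proves \eqref{gn} and \eqref{gk}. Equation \eqref{gabs} follows from \eqref{h}, because $T_k(W)$ vanishes at $\xi=0$ and $\arg\beta|_{z=0}=O(m\ep)$.
\end{proof}

\subsection{Radiation and reconstruction}

Put $\mb K=\mb L(r\Theta)\Delta^{\sigma_3}$. This matrix is uniformly bounded on $\mathbb T$. Below, $H^2$ denotes the Hardy space of the disk.

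\begin{lemma}\label{rad}
There is a matrix $\mb V\in H^2$ such that $\mb V=\mb I+O(\cE)$ at $0$ and on all the disks $\Omega_i(\rho_0)$, and
\[
\big\|(\mb K\mb V)^\dag\mb K\mb V-\mb I\big\|_{L^1(\mathbb T)}\lesssim\cE .
\]
\end{lemma}
\begin{proof}
If $r=0$, take $\mb V=\mb I$. Otherwise define $\varphi$ by $\e^{\ii\varphi}=\Theta\cB^2\beta^2\prod_iB_i^{\nu_i}$. It is analytic in a fixed strip about the real axis, where $\varphi'''=O(t)$. Moreover $\varphi'-\varphi_0'=O(\cN\ep)=O(t\ep^2)$, with a constant independent of $C_1$. We fix $C_1$ so that $\varphi'/\varphi_0'\geqslant1/2$ outside $Z_0$. Put
\[
A_+=\chi_+r_0\,\delta/\bar\delta,\quad A_-=\chi_-\bar r_0\,\bar\delta/\delta,\quad F_\pm=A_\pm\e^{\pm\ii\varphi},\quad\mb U=\begin{pmatrix}0&F_-\\F_+&0\end{pmatrix}.
\]
Then $A_\pm$ are bounded, $\|A_\pm'\|_{L^2}\lesssim t^{1/6}$ and $\mb U^2=\mb 0$. We have $|\delta|=1$ where $\chi_+=1$, and $|\delta|^{-2}=1+|r|^2$ where $\chi_-=1$. Direct multiplication therefore gives
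\begin{equation}\label{gram}
\mb K^\dag\mb K=(\mb I+\mb U)^\dag(\mb I+\mb U)\qquad\text{on }\mathbb T\setminus Z .
\end{equation}

Extend $F_\pm$ to the points $\zeta=\e^{\ii(\theta+\ii y)}$, $y\geqslant0$, by
\[
F_\pm(\zeta)=A_\pm(\theta)\,\e^{\pm\ii\varphi(\theta+\ii y)}\max(1-t^{2/3}y^2,0).
\]
On the support of this function, $y\leqslant t^{-1/3}$ and $\operatorname{Im}\varphi(\theta+\ii y)=y\varphi'(\theta)+O(1)$. Hence $|\bar\partial F_\pm|\lesssim(|A_\pm'|+t^{2/3}y)\e^{-y|\varphi'|}$ there. By the Cauchy--Schwarz inequality and \eqref{sub},
\begin{equation}\label{dbar}
\iint|\bar\partial F_\pm|\,y^{-1/2}\,\dd y\,\dd\theta\lesssim\int_{\mathbb T\setminus Z_0}\Big(\frac{|A_\pm'|}{|\varphi'|^{1/2}}+\frac{t^{2/3}}{|\varphi'|^{3/2}}\Big)\dd\theta\lesssim t^{-1/6}.
\end{equation}
Since $y\leqslant t^{-1/3}$, it follows that $\iint|\bar\partial F_\pm|\lesssim t^{-1/3}$.

We use a classical kernel for the $\bar\partial$ equation (see \cite[Chap.\,VIII]{Ga}) and set
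\[
u_\pm(z)=\frac1\pi\iint_{\mathbb D}\frac{(1-|\zeta|^2)\,\bar\partial F_\pm(\zeta)}{(z-\zeta)(1-\bar\zeta z)}\,\dd^2\zeta,\qquad z\in\mathbb T .
\]
For $z\in\mathbb T$, the modulus of the kernel is the Poisson kernel of $\zeta$. Its $L^1$ norm is $O(1)$ and its $L^2$ norm is $O(y^{-1/2})$. Thus $\|u_\pm\|_{L^1}+\|u_\pm\|_{L^2}^2\lesssim t^{-1/3}$. For every integer $l\geqslant0$, the residue theorem and Stokes' theorem give
\[
\oint u_\pm z^l\,\dd z=2\ii\iint\zeta^l\,\bar\partial F_\pm\,\dd^2\zeta=\oint F_\pm z^l\,\dd z .
\]
So $F_\pm|_{\mathbb T}-u_\pm\in H^2$. On a fixed compact subset of $\mathbb D$, the Cauchy integral of $u_\pm$ is $O(\|u_\pm\|_{L^1})$. By Stokes' theorem, that of $F_\pm|_{\mathbb T}$ is $O(\iint|\bar\partial F_\pm|)$. Both are $O(t^{-1/3})$.

Let $\mb u=\left(\begin{smallmatrix}0&u_-\\u_+&0\end{smallmatrix}\right)$, and let $\mb V$ be the $H^2$ function with boundary values $\mb I-\mb U+\mb u$. Then $(\mb I+\mb U)\mb V=\mb I+(\mb I+\mb U)\mb u$. By \eqref{gram},
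\[
\big|(\mb K\mb V)^\dag\mb K\mb V-\mb I\big|\lesssim|\mb u|+|\mb u|^2+\mathbf 1_Z\qquad\text{on }\mathbb T .
\]
Integration completes the proof.
\end{proof}

\begin{prop}\label{recon}
If no pole is active, then $q_n=O(\cE)$. If $n\in I_j$, then
\[
\bar q_n=\sinh\kappa\sum_{k=0}^{m-1}s(g_k(n))+O(\cE).
\]
\end{prop}
\begin{proof}
For $n\in I_j$, let $k$ be the least index with $|g_k(n)|\leqslant1/\ep$, or $k=m-1$ if there is none. By \eqref{gk}, consecutive $g_i(n)$ have ratio $O(\ep^2)$. So by \eqref{lip}, the other terms of the sum contribute $O(\ep)$. For the weight $W_{n,k}$, Eqs.\,\eqref{R} and \eqref{gk} give $|h_{k+1}|+|h_{k-1}|^{-1}\lesssim\ep$. Take $\mb P$ from Lemma \ref{param} and put $\mb S=\mb S_{h_k}(\xi)$. If no pole is active, put $\mb S=\mb I$. Define
\[
\mb F=\begin{cases}
(\Delta/\pi_k)^{\sigma_3}\mb P&\text{in }\Omega_j(\rho),\ w_j\text{ active},\\
\Delta^{\sigma_3}\mb L(-G_i\Delta^2)\,\mb S&\text{in }\Omega_i(\rho),\ w_i\text{ inactive},\ v_it<n,\\
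\Delta^{\sigma_3}\mb L(-G_i^{-1}\Delta^{-2})^T\,\mb S&\text{in }\Omega_i(\rho),\ w_i\text{ inactive},\ v_it>n,\\
\Delta^{\sigma_3}\mb V\mb S&\text{elsewhere in }\mathbb D.
\end{cases}
\]

In each disk, $\mb L(G_i)\mb F$ is analytic. In the first case this follows from \eqref{exact} and Lemma \ref{param}, since $\Delta/\pi_k$ is analytic and has no zeros there. In the second case the product is $\Delta^{\sigma_3}\mb S$. In the third case it is
\[
\begin{pmatrix}\Delta&-(G_i\Delta)^{-1}\\G_i\Delta&0\end{pmatrix}\mb S,
\]
and $G_i\Delta$ is analytic without zeros because $\Delta$ contains the factor $B_i^{m_i}$.

On an inactive circle, $\log|G_i\Delta^2|=\log|\Theta|+O(\cN)$. By \eqref{away}, the off-diagonal entry of the triangular factor is therefore
\begin{equation}\label{inactive}
O\big(\exp(-\tfrac12\kappa_i|n-v_it|+C\cN)\big),
\end{equation}
which is $O(1/t)$. Together with Lemmas \ref{param} and \ref{rad}, this shows that $\mb J=\mb F_{\rm out}^{-1}\mb F_{\rm in}=\mb I+O(\cE)$ on every circle $\partial\Omega_i(\rho)$. These circles are fixed, and $\mb J$ is analytic near them. By the usual Neumann series, the RH problem $\mb E_{\rm out}=\mb J\mb E_{\rm in}$, $\mb E(\infty)=\mb I$ has a solution with $\mb E=\mb I+O(\cE)$ on $\mathbb T\cup\{0\}$.

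Now $\mb Y=\mb M\mb F\mb E$ has no jumps and, by property 2, no poles. Thus $\mb Y\in H^2$. By Bessel's inequality, property 3 and Lemma \ref{rad}, and since $\mb S$ is unitary on $\mathbb T$,
\[
\mb Y(0)^\dag\mb Y(0)\leqslant\int_0^{2\pi}\mb Y^\dag\mb Y\,\frac{\dd\theta}{2\pi}
=\int_0^{2\pi}(\mb S\mb E)^\dag(\mb K\mb V)^\dag\mb K\mb V\,\mb S\mb E\,\frac{\dd\theta}{2\pi}=\mb I+O(\cE).
\]
On the other hand, $\det\mb Y(0)=\det(\mb V\mb E)(0)=1+O(\cE)$. Hence both eigenvalues of $\mb Y(0)^\dag\mb Y(0)$ equal $1+O(\cE)$. As $\mb S^{\pm1}$ is bounded at $z=0$, we obtain there
\[
(\Delta^{\sigma_3})^\dag\,\mb M^\dag\mb M\,\Delta^{\sigma_3}=(\mb S^{-1})^\dag\mb S^{-1}+O(\cE).
\]
The $(2,1)$ entry of the left side is $(\Delta/\bar\Delta)(0)\,\bar q_n$, in which the modulus of $\Delta(0)$ has cancelled. If $\mb S=\mb I$, this gives $q_n=O(\cE)$. Otherwise \eqref{S21} and $\delta(0)\cB(0)>0$ give $\bar q_n=\sinh\kappa\;s(g_k(n))+O(\cE)$.
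\end{proof}

\subsection{Soliton resolution}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold. There are constants $C_0$ and $C$, depending only on $w_1,\dots,w_N$, $\rho_0$ and $r_*$, with the following property. For every $t\geqslant C_0\cN$ there are nonzero numbers $c_{j,k}=c_{j,k}(t)$ such that
\begin{equation}\label{res}
\sup_{n\in\mathbb Z}\Big|\bar q_n(t)-\sum_{j=1}^N\sum_{k=0}^{m_j-1}\sinh\kappa_j\;s(c_{j,k}w_j^n)\Big|\leqslant C\cE .
\end{equation}
The centers $x_{j,k}=\kappa_j^{-1}\log|c_{j,k}|$ satisfy $|x_{j,k}-v_jt|\leqslant C\cN\log(1/\ep)$. For $1\leqslant k\leqslant m_j-1$,
\begin{equation}\label{gap}
\frac{c_{j,k}}{c_{j,k-1}}=-\frac{k(m_j-k)}{(\omega_jt)^2}\,\e^{O(\cE\ell_{j,k})},\qquad
\ell_{j,k}=\log\frac{|\omega_jt|^2}{k(m_j-k)}\geqslant\log\frac1\ep .
\end{equation}
In particular, $x_{j,k-1}-x_{j,k}=(1+O(\cE))\,\ell_{j,k}/\kappa_j$.
\end{theorem}
\begin{proof}
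Fix $j$ and drop it from the notation. The number $\log\big(k!\,|\tau_n|^{m-1-2k}/(m-1-k)!\big)$ is, up to sign, a sum of terms $\log(|\tau_n|/i)$ over distinct $i\leqslant m$. So its modulus is at most $m\log(\e|\tau_n|/m)\lesssim\cN\log(1/\ep)$. By \eqref{gabs} and \eqref{tau},
\[
\log|g_k(n)|=-\kappa(n-vt)+O(\cN\log(1/\ep)),\qquad n\in I_j .
\]
The error equals $O(t\ep\log(1/\ep))$ and is small compared with $\eta t$. Thus $\log|g_k|$ changes sign in $I_j$. By \eqref{gn}, there is $n_k$ with $|g_k(n_k)|\asymp1$, and $|n_k-vt|\lesssim\cN\log(1/\ep)$. Put $c_k=g_k(n_k)w^{-n_k}$. Then $x_k=n_k+O(1)$, and
\begin{equation}\label{freeze}
g_k(n)=c_kw^n\e^{O(\cE|n-n_k|)},\qquad n\in I_j .
\end{equation}

Insert \eqref{freeze} into \eqref{gk} at $n=n_k$. Since $\tau_{n_k}=\omega t\,(1+O(\ep\log(1/\ep)))$, we get
\[
\frac{c_k}{c_{k-1}}=-\frac{k(m-k)}{(\omega t)^2}\exp O\big(\cE+\cE|n_k-n_{k-1}|+\ep\log(1/\ep)\big).
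\]
The bound $\ell_k\geqslant\log(1/\ep)$ follows from $k(m-k)\leqslant\cN^2$ when $C_0$ is large. Taking moduli in the last display gives $|n_k-n_{k-1}|\lesssim\ell_k$, and \eqref{gap} follows. In particular the integers $n_k$ are distinct.

For $n\in I_j$, Eqs.\,\eqref{lip} and \eqref{freeze} now give
\[
\sum_k\big|s(g_k(n))-s(c_kw^n)\big|\lesssim\cE\sum_k|n-n_k|\,\e^{-\kappa|n-n_k|/2}\lesssim\cE .
\]
For $n\notin I_j$, we have $\sum_k|s(c_kw^n)|\lesssim\e^{-\kappa\eta t/2}\lesssim\cE$. Proposition \ref{recon} then yields \eqref{res}.
\end{proof}

We next compare the parameters $c_{j,k}$ with closed expressions. Let $\delta_j$ be given by \eqref{delta} with $\chi_-$ replaced by the indicator function of $\{2\sin\theta>v_j\}$. The \emph{logarithmic law} is
\begin{equation}\label{cstar}
c^*_{j,k}=\frac{(-1)^kk!}{(m_j-1-k)!}(\omega_jt)^{m_j-1-2k}\,\e^{p_j(w_j)+\ii t(w_j+w_j^{-1}-2)}\,\delta_j(w_j)^2\prod_{v_i>v_j}B_i(w_j)^{2m_i}.
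\end{equation}
The last two factors are the shifts caused by the faster radiation and by the faster solitons. Let $E^*(t)$ be the left side of \eqref{res} with $c^*_{j,k}$ in place of $c_{j,k}$. Put $\vartheta=0$ if $r=0$, and $\vartheta=t^{-1/3}+(\ep\log(1/\ep))^{1/2}$ otherwise.

\begin{theorem}\label{loglaw}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{corr}
c_{j,k}=c_{j,k}^*\exp\Big(-\frac{2\sinh\kappa_j}{\omega_jt}(m_j-1-2k)(x_{j,k}-v_jt)+O(m_j\ep+\vartheta)\Big).
\end{equation}
Consequently,
\begin{equation}\label{Estar}
E^*(t)\lesssim\frac{\cN^2}{t}\log\frac t{\cN}+\vartheta .
\end{equation}
\end{theorem}
\begin{proof}
Use \eqref{gabs} at $n=n_k$. By \eqref{tau} and the bound on $x_k-vt$,
\[
\log\frac{\tau_{n_k}}{\omega t}=-\frac{2\sinh\kappa\,(x_k-vt)}{\omega t}+O(\ep).
\]
At $n=n_k$ we have $\varphi_0'/t=v-2\sin\theta+O(\ep\log(1/\ep))$. So $\chi_-$ differs from the indicator function of $\{2\sin\theta>v\}$ on a set of measure $O(\vartheta)$. Hence $\delta(w)=\delta_j(w)\e^{O(\vartheta)}$, and \eqref{corr} follows.

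The exponent in \eqref{corr} is bounded by a constant times the right side of \eqref{Estar}. If that side is at most $1$, then \eqref{Estar} follows from \eqref{res}, \eqref{lip} and the separation of the centers. Otherwise it is trivial, since both sums consist of separated solitons and are uniformly bounded.
\end{proof}

For fixed data, \eqref{Estar} gives $E^*=O(t^{-1/3})$, and $E^*=O(t^{-1}\log t)$ if $r=0$. The power $t^{-1/3}$ is the size of the radiation near $n=\pm2t$ \cite{CFW}.

\section{Reflectionless potential}\label{sec:ref}

We now take $N=1$, $r=0$, $m\geqslant2$ and $\|p\|\leqslant Am$, so that $\cN\asymp m$. Constants may also depend on $A$.

\begin{theorem}\label{sharp}
\textup{(i)} Let $(m,p,t)$ run through a sequence. The condition $t/m\to\infty$ is necessary and sufficient for the existence of nonzero numbers $c_0,\dots,c_{m-1}$ such that the least distance between their centers tends to infinity and
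\[
\sup_n\Big|\bar q_n(t)-\sinh\kappa\sum_{k=0}^{m-1}s(c_kw^n)\Big|\to0 .
\]
\textup{(ii)} There are constants $C_2,c_2>0$ such that, if $t\geqslant C_2m$ and $m^2t^{-1}\log(t/m)\leqslant c_2$, then
\[
E^*(t)\asymp\frac{m^2}{t}\log\frac tm .
\]
In particular, as $m\to\infty$, $\sup_{t\geqslant T(m)}E^*(t)\to0$ if and only if $T(m)/(m^2\log m)\to\infty$.
\end{theorem}
\begin{proof}
(i) Sufficiency is Theorem \ref{main}. For necessity, let $t\geqslant0$ be arbitrary and $|n|\geqslant C_3(m+t)$, with $C_3$ large. Then no pole is active, and the quantity \eqref{inactive} is $O(\e^{-\kappa|n|/8})$. The proof of Proposition \ref{recon}, with $\mb V=\mb S=\mb I$, needs no relation between $t$ and $m$ in this case. It gives $|q_n|\lesssim\e^{-\kappa|n|/8}$. Increasing $C_3$, we may assume that $|q_n|<\frac12\sinh\kappa\operatorname{sech}(\kappa/2)$ for all these $n$.

Suppose that the approximation in (i) holds. At an integer nearest to any center, $|q_n|\geqslant\sinh\kappa\operatorname{sech}(\kappa/2)-o(1)$. So all $m$ centers lie in an interval of length $O(m+t)$. Their least distance is therefore $O(1+t/m)$, which forces $t/m\to\infty$.

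(ii) Put $L=\log(t/m)$ and $\varpi=m^2L/t$. The upper bound is \eqref{Estar}. Write \eqref{corr} as $c_k=c_k^*\e^{y_k}$, so that $|y_k|\lesssim\varpi$. Equation \eqref{gabs} with $k=0$, and Stirling's formula, give $\kappa(x_0-vt)=(m-1)L+O(m)$. Hence
\[
y_0=-\frac{2\sinh\kappa}{\kappa\omega}\,\frac{(m-1)^2L}{t}+O\Big(\frac{m^2}t\Big),
\]
and $|y_0|\gtrsim\varpi$ when $C_2$ is large.

Choose $n$ so that $h=c_0w^n$ satisfies $-1-\kappa\leqslant\log|h|\leqslant-1$. At $y=0$, the derivatives of $s(h\e^y)$ with respect to $\operatorname{Re}y$ and $\operatorname{Im}y$ are $-\tanh(\log|h|)\,s(h)$ and $\ii s(h)$. They are orthogonal and bounded away from zero. So for small $c_2$,
\[
|s(c_0w^n)-s(c_0^*w^n)|\gtrsim\varpi .
\]
By \eqref{gap}, $|c_kw^n|\leqslant\ep^{k/2}$. So by \eqref{lip}, the differences with $k\geqslant1$ add up to $O(\varpi\ep^{1/2})$. The error in \eqref{res} is $O(m/t)=O(\varpi/L)$. Both are negligible when $C_2$ is large, and thus $E^*\gtrsim\varpi$.

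Finally, $\varpi$ decreases in $t$ for $t>\e m$. At $t=um^2\log m$ with $u$ fixed, it tends to $1/u$ as $m\to\infty$. Together with the two-sided bound, this gives the last assertion.
\end{proof}

Thus, for $m\ll t\lesssim m^2\log m$, the solution is already a train of $m$ separated solitons, and its gaps are given by \eqref{gap} to leading order. The fixed-order formula \eqref{cstar} does not yet approximate it uniformly.

As a first example, take $p=0$. At $n=t=0$, properties 1--3 hold with $\mb M=\mb S_1(B^m)^{-1}$. They determine $\mb M$ up to a constant unitary left factor, so \eqref{S21} gives $q_0(0)=\sinh(m\kappa)$. By Theorem \ref{main}, this exponentially large peak has relaxed to $\sup_n|q_n(t)|\leqslant\sinh\kappa+O(m/t)$ for all $t\geqslant C_0m$.

As a second example, take the double pole $\lambda_1=2\ii$, $f(\lambda)=\lambda^2$ of \cite[Sect.\,4]{LSG}. Here $w=-1/4$, $v=0$, $\omega=-225\ii/16$ and $\e^{p(w)}=32\ii/225$. Formula \eqref{cstar} gives
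\[
c_0^*=2t\,\e^{-25\ii t/4},\qquad c_1^*=\frac{512}{225^2\,t}\,\e^{-25\ii t/4}.
\]
The corresponding centers satisfy $16^{x_0}=4t^2$ and $16^{x_1}=2^{18}15^{-8}t^{-2}$. These are the points where the leading terms $2\cdot15^8\,64^n$, $8\cdot15^8\,4^nt^2$ and $2^{21}4^{-n}$ in the denominator of the explicit solution of \cite{LSG} balance.

\begin{thebibliography}{99}
\bibitem{AL} M. J. Ablowitz and J. F. Ladik, Nonlinear differential-difference equations and Fourier analysis, J. Math. Phys. 17 (1976) 1011--1018.
\bibitem{APT} M. J. Ablowitz, B. Prinari and A. D. Trubatch, Discrete and Continuous Nonlinear Schr\"odinger Systems, Cambridge University Press, 2004.
\bibitem{LSG} H. Liu, J. Shen and X. Geng, Riemann--Hilbert method to the Ablowitz--Ladik equation: higher-order cases, arXiv:2402.08352.
\bibitem{CFW} M. Chen, E. Fan and Z. Wang, Soliton resolution and Painlev\'e asymptotics for the focusing Ablowitz--Ladik system, arXiv:2407.21526.
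\bibitem{gas} M. Chen, E. Fan, Z. Wang, Y. Yang and L. Zhang, A dense focusing Ablowitz--Ladik soliton gas and its asymptotics, arXiv:2603.16696.
\bibitem{AK} J. Adriazola and P. G. Kevrekidis, An infinite-order Ablowitz--Ladik soliton, arXiv:2612.08515.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP 34 (1972) 62--69.
\bibitem{Ol} E. Olmedilla, Multiple pole solutions of the non-linear Schr\"odinger equation, Physica D 25 (1987) 330--346.
\bibitem{Sch} C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation, Nonlinearity 30 (2017) 2930--2981.
\bibitem{BB} D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schr\"odinger equation, arXiv:1807.09058.
\bibitem{BBW} D. Bilman, R. Buckingham and D.-S. Wang, Far-field asymptotics for multiple-pole solitons in the large-order limit, arXiv:1911.04327.
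\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, Comm. Math. Phys. 147 (1992) 395--430.
\bibitem{BM} M. Bertola and A. Minakov, Laguerre polynomials and transitional asymptotics of the modified Korteweg--de Vries equation for step-like initial data, arXiv:1711.02362.
\bibitem{KM} V. Kotlyarov and A. Minakov, Dispersive shock wave, generalized Laguerre polynomials and asymptotic solitons of the focusing nonlinear Schr\"odinger equation, arXiv:1905.02493.
\bibitem{DMR} E. V. Doktorov, N. P. Matsuka and V. M. Rothos, Dynamics of the Ablowitz--Ladik soliton train, Phys. Rev. E 69 (2004) 056607.
\bibitem{Fr} G. Freud, On the coefficients in the recursion formulae of orthogonal polynomials, Proc. Roy. Irish Acad. Sect. A 76 (1976) 1--6.
\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993) 295--368.
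\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res. Pap. (2006) 48673.
\bibitem{Ga} J. B. Garnett, Bounded Analytic Functions, Springer, 2007.
\end{thebibliography}
\end{document}
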